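\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\gt}[1]{\xrightarrow{#1}}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Var}{\mathrm{Var}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Cl}{Cl}

\title{Bisimulation equivalence of pushdown automata\\
with $m$ states is $\bF_m$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Jan\v{c}ar (2013) proved that bisimilarity of first-order grammars is
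Ackermann-hard. The problem is now known to be Ackermann-complete, already
for pushdown automata (PDA) without $\varepsilon$-transitions. For such PDA
with a fixed number $m$ of control states, the best bounds have been
$\bF_{m-1}$-hardness for $m\geq 4$ (Zhang, Yin, Long, and Xu, 2020) and
membership in $\bF_{m+4}$ (Jan\v{c}ar and Schmitz, 2019). Here we close this
gap: the problem is $\bF_m$-complete for every $m\geq 3$, and elementary for
$m=2$. In particular, it is \textsc{Tower}-complete for three states. The
lower bound holds for normed PDA, and it shows that bisimilarity of
first-order grammars of arity $m$ is $\bF_m$-hard. It is based on a game in
which the states serve as heads reading one growing word. The upper bound
comes from a self-contained decidability proof, in which we bound the size of
the equations forced by bisimilarity instead of the length of plays.
\end{abstract}

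\noindent\textbf{Keywords:}\\
pushdown automaton, first-order grammar, bisimulation, fast-growing complexity

\subsection*{Introduction}

S\'enizergues~\cite{Sen05} showed that bisimilarity is decidable for pushdown
automata (PDA) whose $\varepsilon$-transitions are deterministic and popping,
or equivalently for first-order grammars. The problem is nonelementary even
for \emph{real-time} PDA, which have no $\varepsilon$-transitions~\cite{BGKM13}.
Jan\v{c}ar~\cite{Jan13} proved it Ackermann-hard for grammars, by simulating
$d$ reset counters with nonterminals of arity $2d$. Jan\v{c}ar and
Schmitz~\cite{JS19} gave a matching upper bound, and Zhang, Yin, Long, and
Xu~\cite{ZYLX20} extended the lower bound to real-time PDA.

The parameter behind this complexity is the number $m$ of control states,
which corresponds to the arity of the grammar. For real-time PDA with $m$
states the problem is in $\bF_{m+4}$~\cite{JS19}, and in $\bF_{m+3}$ in the
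normed case~\cite{Zha22}. It is $\bF_{m-1}$-hard when
$m\geq4$~\cite{ZYLX20}. For one state it is \textsc{ExpTime}-hard~\cite{Kie13}
and in $2$-\textsc{ExpTime}~\cite{BCS95,Jan13b}, and for two states it is
\textsc{ExpTime}-hard even in the normed case~\cite{Zha22}.

Here we determine the exact level for every $m\geq3$: it is $\bF_m$. Thus the
lower bound rises by one level, and the upper bound falls by four. Our lower
bound refines the theorem of~\cite{Jan13} to each fixed arity. Our upper bound
uses the real-time restriction, and we do not prove it for arbitrary grammars
of arity $m$.

The lower-bound proof uses Defender's forcing~\cite{JS08}, and it represents a
counter as the difference of two growing quantities, as
in~\cite{Jan13,ZYLX20}. It computes inverses of fast-growing functions in the
manner of~\cite{Sch10}. The additional level is gained by using one of the
differences as a queue.

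The upper-bound proof uses self-bisimulation certificates~\cite{Cau90}, the
elimination of variables by equations and regular terms developed
in~\cite{Sti98,Sen05,Jan21}, and a lexicographic counting argument modelled
on~\cite{JS19}. The new ingredients are Lemma~\ref{lem:rise}, which replaces
the usual balancing of plays, and the notion of cost, which allows us to leave
pairs with at most one variable out of the count.

\subsection*{Definitions, and the result}

\textbf{First-order grammars.}
Terms are built from variables and from finitely many ranked
\emph{nonterminals}. A \emph{grammar} is a finite set of rules
$A(x_1,\dots,x_r)\gt{a}V$, where $a$ is an action and $V$ is a finite term
with variables among $x_1,\dots,x_r$. Such a rule gives the transition
$A(x_1,\dots,x_r)\rho\gt{a}V\rho$ for each substitution $\rho$. The
\emph{arity} of a grammar is the greatest arity of its nonterminals.

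\textbf{Pushdown automata.}
From now on all PDA are real-time. A PDA has states $1,\dots,m$, a stack
alphabet $\Gamma$, and finitely many rules $pX\gt{a}q\alpha$, where $p,q$ are
states, $X\in\Gamma$, and $\alpha\in\Gamma^*$. Such a rule gives the
transitions $pX\beta\gt{a}q\alpha\beta$ between \emph{configurations}. Let
$\Out(p\alpha)$ be the set of states $q$ such that $q\varepsilon$ is reachable
from $p\alpha$. The PDA is \emph{normed} if no $\Out(pX)$ is empty.

\textbf{PDA as grammars.}
We introduce a nonterminal $[pX]$ with one argument for each $q\in\Out(pX)$,
and we define terms over $\Var=\{x_1,\dots,x_m\}$ by
\[
\st{p\varepsilon}=x_p,\qquad
\st{pX\alpha}=[pX]\bigl(\st{q\alpha}\bigr)_{q\in\Out(pX)}.
\]
The variables of $\st{p\alpha}$ are the $x_q$ with $q\in\Out(p\alpha)$. The
rules $pX\gt{a}q\alpha$ become the rules $\st{pX}\gt{a}\st{q\alpha}$ of a
grammar of arity at most $m$. Let $\bot=[1Z]$, where $Z$ is a fresh stack
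symbol without rules. Then the configuration $p\alpha$ behaves as
$\st{p\alpha}$ with $\bot$ substituted for all variables.

\textbf{Bisimulation equivalence.}
Two terms \emph{agree in} a relation $\mathcal B$ if they are the same
variable, or if neither is a variable and each transition of either term is
matched by an equally labelled transition of the other, with the resulting
pair in $\mathcal B$. Let $\sim_0$ contain all pairs, and let $\sim_{k+1}$
contain those that agree in $\sim_k$. \emph{Bisimilarity} is
${\sim}=\bigcap_k{\sim_k}$. Since branching is finite, this is the usual
notion on terms without variables, and hence on configurations. The
\emph{equivalence level} of a pair is
$\el(E,F)=\sup\{k\mid E\sim_kF\}\leq\omega$. The \emph{bisimilarity problem}
asks whether two given configurations of a given PDA (or two given terms of a
grammar) are bisimilar.

\textbf{Fast-growing classes.}
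Put $f_0(x)=x+1$ and $f_{k+1}(x)=f_k^{x+1}(x)$, where the exponent denotes
iteration. Thus $f_2(x)=2^{x+1}(x+1)-1$. For $m\geq3$, let $\mathcal F_{<m}$
consist of the functions computable in time bounded by a fixed iterate of
$f_{m-1}$. These include the elementary functions. Following~\cite{Sch16},
$\bF_m$ is the class of problems decidable in time $f_m(p(n))$ for some
$p\in\mathcal F_{<m}$, and hardness refers to many-one reductions in
$\mathcal F_{<m}$. The class $\bF_3$ is also called \textsc{Tower}.

\begin{theorem}\label{th:main}
For each $m\geq3$, the bisimilarity problem for real-time PDA with $m$ states
is $\bF_m$-complete. It is $\bF_m$-hard already for normed PDA, and also for
first-order grammars of arity at most $m$. For real-time PDA with two states
the problem is elementary.
\end{theorem}

\subsection*{Proof of the lower bound}

We fix $m\geq3$ and a language $L$ decided by a deterministic Turing machine
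$M$ in time $f_m(p(|w|))$, where $p\in\mathcal F_{<m}$. For an input $w$ we
first describe a game between Attacker and Defender, and then we turn it into
a PDA.

\textbf{Queue automata.}
Our \emph{queue automata} are deterministic, have a finite control, start with
the one-letter queue $\#$, and never halt. In each step such an automaton
removes the first letter and appends one or two letters. We need two of them.

The automaton $\cQ_w$ writes the initial configuration of $M$ on $w$ into its
queue, and simulates $M$ by rotating the queue in the standard way. After
acceptance it only rotates the queue; after rejection it lengthens the queue
forever. Put $n=p(|w|)+|w|+c$ for a suitable constant $c$. The length of the
queue is then always at most $2f_m(n)$ if $w\in L$, and it tends to infinity
if $w\notin L$.

The automaton $\cQ_{\mathrm{bin}}$ keeps a binary number followed by $\#$, and
adds $1$ to it in each rotation, holding the carry in its control. On overflow
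it appends $0\#$ instead of $\#$. It makes $2^i$ rotations with $i$ bits.
Hence its queue grows without bound, but reaching length $y\geq1$ takes at
least $2^{y-1}-1$ steps.

\textbf{Heads and updates.}
A position of the game consists of a control location and of words
$u_1,\dots,u_m$, which are initially empty. We think of $u_m$ as a growing
stream, and of the other words as heads that lag behind its end. The
\emph{counter} $c_i$ has the value $|u_m|-|u_i|$ if $u_i$ is a prefix of
$u_m$, and the value $\infty$ if neither word is a prefix of the other. No
other case will arise under the strategies below. Note that $c_m=0$.

An \emph{update} specifies a word $v$ of length $1$ or $2$ and, for each
$i<m$, a source $j(i)\leq m$ and a number $\delta_i\in\{-1,0,1\}$ with
$\delta_i<|v|$. The default is $j(i)=i$ and $\delta_i=0$. Defender chooses
words $v_i$ of length $|v|-\delta_i$, and the assignments
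\[
u_m:=u_mv,\qquad u_i:=u_{j(i)}v_i\quad(i<m)
\]
are made simultaneously. All the appended words are nonempty. Provided that
$c_{j(i)}+\delta_i\geq0$, the new value of $c_i$ is either $c_{j(i)}+\delta_i$
or $\infty$. Defender can always obtain the first of these values, and we then
call her \emph{honest}.

\textbf{The game.}
We use the following commands, where $\$$ is a dummy letter.
\begin{enumerate}
\item $c_i:=c_j$ is the update with $v=\$$ and $j(i)=j$. For $j=m$ we write
$c_i:=0$.
\item $\mathsf{inc}(i)$ is the update with $v=\$\$$ and $\delta_i=1$.
\item In $\mathsf{dec}$, Defender may \emph{claim} that $u_1=u_m$. This ends
the game, and she wins iff the claim is true. If she makes no claim, the
update with $v=\$$ and $\delta_1=-1$ is performed.
\item $\mathsf{run}(\cQ)$ starts with the update with $v=\$\#$, $j(2)=m$, and
$\delta_2=1$. Then the following step is repeated as long as Attacker wishes.
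Defender names a letter $y$, the control of $\cQ$ makes its move on $y$ and
produces a word $v$, and the update with this $v$, with $\delta_2=|v|-1$, and
with $v_2=y$ is performed. When Attacker stops, $c_1:=c_2$ is executed.
\item $\mathsf{run}^-(\cQ)$ is the same, except that each repeated step is
also a decrement: Defender may first claim that $u_1=u_m$, and the update has
$\delta_1=-1$.
\end{enumerate}
While Defender is honest in 4 or 5, the part of $u_m$ beyond $u_2$ is the
queue of $\cQ$. The queue is never empty, so naming a wrong letter makes $c_2$
infinite. We define programs $\mathsf P_2,\dots,\mathsf P_{m-1}$ by
\begin{align*}
\mathsf P_2&:\quad \mathsf{dec};\ \mathsf{dec};\ \mathsf{dec};\
  \mathsf{run}^-(\cQ_{\mathrm{bin}}),\\
\mathsf P_k&:\quad \mathsf{dec};\ \mathsf{dec};\ \mathsf{dec};\ c_k:=0;\
  \text{while Attacker wishes }\{\mathsf P_{k-1};\ \mathsf{inc}(k)\};\ c_1:=c_k.
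\end{align*}
The game consists of $\mathsf{run}(\cQ_w)$ followed by $2n+3$ copies of
$\mathsf P_{m-1}$. Attacker wins if the end is reached, and Defender wins all
infinite plays.

\begin{lemma}\label{lem:game}
Defender has a winning strategy if $w\in L$, and Attacker has one otherwise.
\end{lemma}

\begin{proof}
Let $w\in L$. Defender plays honestly, and she makes the claim whenever it is
available and true. Put $t_2(y)=\lfloor2^{y-1}\rfloor+2$ and
$t_k(y)=t_{k-1}^y(0)+3$. These functions are monotone and satisfy
$t_k(y)\geq y+2$. By induction on $k$, an execution of $\mathsf P_k$ that ends
with $c_1=y$ must have started with $c_1\geq t_k(y)$, and it leaves the
counters above $k$ unchanged.

We have $t_2(2x+3)=2^{2x+2}+2\geq2f_2(x)+3$. If $t_k(2x+3)\geq2f_k(x)+3$ for
all $x$, then
\[
t_k^{2x+3}(0)\;\geq\;t_k^{x+1}(2x+3)\;\geq\;2f_k^{x+1}(x)+3\;=\;2f_{k+1}(x)+3,
\]
and so the same bound holds for $t_{k+1}$. To reach the end, Attacker
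therefore needs $c_1\geq t_{m-1}^{2n+3}(0)\geq 2f_m(n)+3$ after
$\mathsf{run}(\cQ_w)$. But at that point $c_1\leq2f_m(n)$.

Let $w\notin L$. We show that for all $k$ and $y$ there is a number $N_k(y)$
with the following property. Starting from $c_1\geq N_k(y)$, Attacker can
force $\mathsf P_k$ to end with $c_1\geq y$, unless Defender loses earlier by
a false claim. Moreover, he never meets a decrement with $c_1=0$, and no
counter above $k$ is lowered. In $\mathsf P_2$ he stops as soon as
$c_2\geq y$. This takes a bounded number of steps, whether Defender is honest
or not, which gives $N_2(y)$. In $\mathsf P_k$ he makes $y$ iterations, and
$N_k(y)=N_{k-1}^y(0)+3$ suffices. Hence he wins by staying in
$\mathsf{run}(\cQ_w)$ until $c_2\geq N_{m-1}^{2n+3}(0)$.
\end{proof}

\textbf{The PDA.}
We can assume that each control location of the game is a binary choice of one
of the players, an update in which all the words $v_i$ are already fixed, a
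claim, or the end.

Each such update is a stack symbol $Y$; here we put $j(m)=m$ and $v_m=v$. In
state $i$, the symbol $Y$ emits the reverse of $v_i$, letter by letter, and
with the last letter it is popped into state $j(i)$. For this we use auxiliary
stack symbols meaning ``emit this word and pop into this state'', which act in
the same way in all states. If $\alpha$ lists the updates performed so far,
the latest on top, then $i\alpha$ has a single maximal path, labelled by the
reverse of $u_i$. Hence $1\alpha\sim m\alpha$ iff $u_1=u_m$.

A position with location $l$ is represented by the pair
$(1A_l\alpha,1B_l\alpha)$. The rules are as follows; we omit the state when it
is $1$ on both sides.
\begin{itemize}
\item For an update $Y$ leading to $l'$: $A_l\gt aA_{l'}Y$ and
$B_l\gt aB_{l'}Y$.
\item For Attacker's choice between $l'$ and $l''$: $A_l\gt aA_{l'}$,
$A_l\gt bA_{l''}$, $B_l\gt aB_{l'}$, $B_l\gt bB_{l''}$.
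\item For Defender's choice between $l'$ and $l''$, with fresh symbols
$C,D',D''$:
\begin{gather*}
A_l\gt aC,\quad A_l\gt aD',\quad A_l\gt aD'',\quad
B_l\gt aD',\quad B_l\gt aD'',\\
C\gt aA_{l'},\quad C\gt bA_{l''},\quad D'\gt aB_{l'},\quad D'\gt bA_{l''},\quad
D''\gt aA_{l'},\quad D''\gt bB_{l''}.
\end{gather*}
\item For a claim: $1A_l\gt a1\varepsilon$ and $1B_l\gt am\varepsilon$.
\item For the end: $A_l\gt aA_l$, with no corresponding rule for $B_l$.
\end{itemize}
To make the PDA normed, we add the rule $qX\gt z1\varepsilon$, with a fresh
action $z$, for all states $q$ and all symbols $X$ of the kinds
$A_l,B_l,C,D',D''$. In the pairs that we compare, this action leads to equal
configurations.

At Defender's choice, Attacker must use $A_l\gt aC$ to avoid equality. The
answer $D'$ or $D''$ then forces him to $l'$ or $l''$, respectively. So a
winning strategy of either player in our game is also a winning strategy in
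the usual bisimulation game. By Lemma~\ref{lem:game}, the initial pair is
bisimilar iff $w\in L$. The PDA has $m$ states, and both it and its grammar
can be constructed in time polynomial in $n$. This proves the hardness claims
of Theorem~\ref{th:main}.

\subsection*{Proof of the upper bound}

We fix $m$, a PDA with $m$ states, and an input pair, and we work with the
associated grammar. If two terms are not bisimilar but some instances of them
are, then the substituted terms must satisfy an equation. We will bound the
size of these equations, and then use the bound to search for a finite
certificate of bisimilarity.

\textbf{Regular terms.}
Terms over $\Var$ may now be infinite, but they must have finitely many
distinct subterms. The number of these is the \emph{size} of the term; for a
pair we count the subterms of both sides together. A term without variables is
\emph{closed}. We identify a substitution $\rho$ with the tuple
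$(x_1\rho,\dots,x_m\rho)$, and we compose substitutions so that
$E(\eta\rho)=(E\eta)\rho$.

Let $g\geq1$ bound $|\alpha|$ in the rules $pX\gt aq\alpha$. Let $d\geq1$ be
such that $pX$ reaches $q\varepsilon$ within $d$ steps whenever
$q\in\Out(pX)$. By the usual derivation-tree argument, $d$ can be chosen at
most exponential in the size of the PDA. We use three simple facts throughout.
\begin{itemize}
\item Each argument of a term is reachable from it within $d$ steps. So each
subterm of $E$ is reachable within $d\cdot\size(E)$ steps, and a term with a
variable is not bisimilar to a closed term.
\item A term reached from $E$ in $i$ steps has the form $\st{q\beta}\tau$,
where $|\beta|\leq gi$ and $\tau$ consists of subterms of $E$. It has no new
variables, and at most $mgi$ new subterms.
\item If all variables of $E$ lie at depth at least $i$, then each path of
length at most $i$ from $E\rho$ is an instance of a path from $E$.
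\end{itemize}

\textbf{Stack terms.}
A \emph{stack term of height $|\alpha|$ over} a set $U$ is a term presented as
$\st{p\alpha}\rho$ with $\rho\in U^m$. We write $\cW_n(U)$ for the set of
those of height at most $n$, and $\cW_n^k(U)$ for the result of applying
$\cW_n$ to $U$ $k$ times. Note that $U\subseteq\cW_n(U)$.

If $U$ is closed under subterms, then so is $\cW_n(U)$, and presentations can
be updated along paths. At a positive height, a step is a step of the PDA on
$p\alpha$. At height $0$ we first write $x_p\rho$ as $\st{p'X}\rho'$. A step
thus raises the height by at most $g$, and lowers it by at most $1$.

\textbf{Approximants relative to a substitution.}
A \emph{solution} of a pair $(E,F)$ is a substitution $\sigma$ with
$E\sigma\sim F\sigma$. If the pair has only one variable $x$, we also say that
$x\sigma$ \emph{solves} it. We write $E\approx^\sigma_0F$ if $\sigma$ is a
solution. We write $E\approx^\sigma_{k+1}F$ if, moreover, $E$ and $F$ agree in
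$\approx^\sigma_k$. The superscript is omitted when $\sigma$ is fixed.

The relations $\approx_k$ form a decreasing sequence of equivalences, and
${\sim}\subseteq{\approx_k}\subseteq{\sim_k}$. If $\sigma$ is the identity,
they all equal $\sim$. If $E\approx_{k+i}F$, then each path of length $i$ from
$E$ has an \emph{answer} from $F$ such that the two ends are related by
$\approx_k$. We extend all these relations to tuples componentwise.

The \emph{domain} of a substitution $\eta$ is the set of variables $x$ with
$x\eta\neq x$. We call $\eta$ a \emph{system} if $x\eta^i\neq x$ for all $x$
in its domain and all $i\geq1$. The powers of a system converge to a
substitution $\eta^\omega$. The term $G\eta^\omega$ has no variable from the
domain, and its subterms have the form $N\eta^\omega$, where $N$ is a subterm
of $G$ or of some $x\eta$ with $x$ in the domain.

\begin{lemma}\label{lem:basic}
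Let $\asymp_k$ stand either for $\sim_k$ or for $\approx^\sigma_k$.
\begin{enumerate}
\item If $E\sim_kF$, then $E\rho\sim_kF\rho$.
\item If $x\rho\asymp_kx\rho'$ for all variables $x$ of $G$, then
$G\rho\asymp_kG\rho'$. If $G$ is not a variable, then even
$G\rho\asymp_{k+1}G\rho'$.
\item If $\eta$ is a system and $\rho\asymp_k\eta\rho$, then
$\rho\asymp_k\eta^\omega\rho$.
\item Let $G\rho\approx^\sigma_{k+j}G'\rho$ but
$G\not\approx^{\rho\sigma}_jG'$. Then one of $G,G'$ reaches a variable $x$,
and the other a term $H\neq x$, in fewer than $j$ steps, so that
$x\rho\approx^\sigma_kH\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Points 1 and 2 follow by induction on $k$. Here and in 3 we treat $\sim_k$
first, which gives the base case for $\approx_k$.

In 3, point 2 yields $\rho\asymp_k\eta^m\rho$. Each $x\eta^m$ is a
non-variable, or a variable outside the domain. If
$\rho\asymp_i\eta^\omega\rho$ and $i<k$, we therefore have
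$x\rho\asymp_kx\eta^m\rho\asymp_{i+1}x\eta^m\eta^\omega\rho=x\eta^\omega\rho$.

In 4 we have $G\approx^{\rho\sigma}_0G'$, so $j\geq1$ and $G,G'$ do not agree
in $\approx^{\rho\sigma}_{j-1}$. If one of them is a variable, then they
differ and we are done. Otherwise some transition of one side has no match in
$\approx^{\rho\sigma}_{j-1}$. We choose a match for its $\rho$-instance in
$\approx^\sigma_{k+j-1}$, and use induction on $j$.
\end{proof}

\textbf{Rising against a sinking term.}
The next lemma says that if one side rises for a long time while the other
side descends through a stack, then both are equivalent to a small closed
term. A \emph{layer of size $s$} is a substitution that maps every variable to
a non-variable term of size at most $s$. For example, each $Y\in\Gamma$ gives
the layer $(\st{1Y},\dots,\st{mY})$ of size $m+1$.

\begin{lemma}\label{lem:rise}
There is a bound $h(s)$, polynomial in $d,g,s$, with the following property.
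Let $\gamma_1,\dots,\gamma_t$ be layers of size $s$, let $y_0,\dots,y_t$ be
variables such that $y_i$ occurs in $y_{i-1}\gamma_i$, and let
$R_i=y_i\gamma_{i+1}\cdots\gamma_t\tau$ for some $\tau$. Let $X_0,\dots,X_t$
be stack terms, each reached from the previous one within $ds$ steps, such
that $X_i\approx_{k+h(s)}R_i$ for all $i$. Suppose that $X_t$ is the first of
them whose height exceeds that of $X_0$ by at least $h(s)$. Then
$X_t\approx_kC$ for a closed term $C$ of size at most $h(s)$.
\end{lemma}

\begin{proof}
Put $e=gds$, $r_0=de$, $r_{a+1}=d(2er_a+1)$, and $h(s)=4m^2er_m$. The height
rises by at most $e$ between $X_{i-1}$ and $X_i$, so $t\geq r_m$.

Let $V(i)$ be the set of variables of $y_i\gamma_{i+1}\cdots\gamma_t$. Then
$y_t\in V(i)\subseteq V(i-1)$. There are only $m$ variables, so
$V(t-r_a)=V(t-r_{a+1})$ for some $a<m$. We call this set $V$, and we put
$r=r_a$, $b=2er+1$, and $r'=r_{a+1}=db$.

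Let $b_0$ be the height of $X_t$ minus $b$. Let $i\geq t-r'$ be the least
index such that all terms on the path from $X_i$ to $X_t$ have height greater
than $b_0$. This path does not touch the lowest $b_0$ stack symbols. Since
$X_t$ is the highest of the $X_j$, there is thus a single tuple $\rho$ with
\[
X_j=\st{p_j\alpha_j}\rho,\qquad 1\leq|\alpha_j|\leq b\qquad(i\leq j\leq t).
\]
The height rises by at most $er$ on any part of the path from $X_{t-r}$ to
$X_t$. Hence $i\leq t-r$ and $|\alpha_{t-r}|\geq b-er>dsr$. Let $D$ be the set
of variables of $\st{p_i\alpha_i}$.

\emph{We express $\tau$ by $\rho$.} For $y\in V$, the term $y\tau$ is
reachable from $R_{t-r}$ within $dsr$ steps. The answer from $X_{t-r}$ cannot
exhaust $\alpha_{t-r}$. Therefore $y\tau\approx_kG_y\rho$ for a non-variable
term $G_y$ of size at most $2mr'$, with variables in $D$.

\emph{We express $\rho$ by $\tau$.} For $z\in D$, the term $z\rho$ is
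reachable from $X_i$ within $d|\alpha_i|$ steps, and we claim that
$d|\alpha_i|\leq t-i$. If $i=t-r'$, this holds because $r'=db$. Otherwise the
path from $X_{i-1}$ to $X_i$ visits a height at most $b_0$, so
$|\alpha_i|\leq e$ and $d|\alpha_i|\leq r_0\leq t-i$. All variables of
$y_i\gamma_{i+1}\cdots\gamma_t$ lie at depth at least $t-i$. The answer from
$R_i$ therefore gives $z\rho\approx_kH_z\tau$ for a term $H_z$ of size at most
$m(s+g)r'$, with variables in $V(i)=V$.

For $z\in D$, let $z\eta$ arise from $H_z$ by substituting $G_y$ for each
$y\in V$, and let $\eta$ fix the other variables. Each such $z\eta$ is a
non-variable term with variables in $D$, and $\rho\approx_k\eta\rho$. By
Lemma~\ref{lem:basic},
\[
X_t\approx_ky_t\tau\approx_kG_{y_t}\rho\approx_kG_{y_t}\eta^\omega\rho .
\]
The term $G_{y_t}\eta^\omega$ is closed, and its size is at most
$m^2(s+g+2)r'\leq h(s)$.
\end{proof}

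\textbf{Low and high pairs.}
We put $h=h(m+1)$, $\ell=d+h$, and $K=d+g+gd+(m+2)h$. Let $\cC_s$ be the set
of closed terms of size at most $s$. A \emph{base} is a finite set
$U\supseteq\cC_h$ of terms that is closed under subterms. The finite set
$\cP(U)$ consists of
\begin{itemize}
\item the \emph{low pairs}, which are the elements of
$\cW_d(U)\times\cW_K^2(U)$, and
\item the \emph{high pairs} $(G\rho,G'\rho)$, where $\rho\in U^m$ and
$G,G'\in\cW^2_K(\Var)$ are not variables.
\end{itemize}
A pair \emph{follows from} a set of pairs if it can be derived from the set by
reflexivity, symmetry, transitivity, and congruence. The last rule relates two
terms with the same root nonterminal when their corresponding arguments are
related. By Lemma~\ref{lem:basic}, anything that follows from a subset of
$\sim_k$ is in $\sim_k$.

\begin{lemma}\label{lem:descent}
Let $U$ be a base, $\cC$ a set of closed terms, and $n\geq K$. Let
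$T\in\cW_{d+g}(U)$, $R\in\cW_n^{m+2}(U\cup\cC)$, and
$T\approx_{j+(m+2)n\ell}R$. Then $(T,R)$ follows from those pairs of
$\cP(U)\cup(\cW_K(U)\times\cC)$ that belong to $\approx_j$. The derivation
uses only terms in $\cW_n^{m+2}(U\cup\cC)$.
\end{lemma}

\begin{proof}
The term $R$ is a nest of $m+2$ stack terms. We descend along each of its
branches, one stack symbol at a time, and we keep a stack term $X$ over $U$
that is equivalent to the current subterm. Initially $X=T$. The successive
values of $X$ are divided into \emph{runs}. A new run starts whenever we enter
the next stack term of the nest, and after each reset described below.

Let the current subterm be $\st{qY}\tau$. For each $q'\in\Out(qY)$, its
argument $x_{q'}\tau$ is reachable within $d$ steps. Let $x_{q'}\nu$ be the
result of an answer from $X$. Then $(X,\st{qY}\tau)$ follows from the pair
$(X,\st{qY}\nu)$ and the pairs $(x_{q'}\nu,x_{q'}\tau)$. The first pair is low
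if $X$ has height at most $d$. Otherwise all the $x_{q'}\nu$ are presented
with the same tuple as $X$, and the pair is high.

We continue with each pair $(x_{q'}\nu,x_{q'}\tau)$. If $x_{q'}\nu$ is higher
than the first term of the current run by at least $h$, we first \emph{reset}
it. Lemma~\ref{lem:rise} gives an equivalent term $C\in\cC_h\subseteq U$; we
use the low pair $(C,x_{q'}\nu)$ and go on with $X=C$, at height $0$. The
descent ends in a term $N\in U\cup\cC$. There we use the low pair $(N,X)$ if
$N\in U$, and the pair $(X,N)\in\cW_K(U)\times\cC$ otherwise.

Each stack term of the nest raises the height of $X$ by less than $h$, and the
terms $x_{q'}\nu$ are higher than $X$ by at most $gd$. So all heights are at
most $K$, as required. Each stack symbol lowers the index of $\approx$ by at
most $d+h=\ell$, and a branch has at most $(m+2)n$ symbols. Hence all the
pairs used are in $\approx_j$.
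\end{proof}

\textbf{The cost of a pair.}
The \emph{cost} of a non-bisimilar pair $(E,F)$ is the least $j$ such that
every solution $\sigma$ of the pair satisfies at least one of the following
conditions:
\begin{enumerate}
\item[(a)] $E\not\approx^\sigma_jF$;
\item[(b)] $x\sigma$ is bisimilar to a term in $\cC_j$, for some variable $x$
of the pair.
\end{enumerate}
The cost is at most $\el(E,F)+1$. In both cases $\sigma$ satisfies a short
equation; in case (a) this is by Lemma~\ref{lem:basic}(4).

We fix a number $s_*$, elementary in the size of the input, that exceeds all
of the following: $m$, $|\Gamma|$, $K+g$, $\ell$, $|\cC_h|$, the number of
configurations $p\alpha$ with $|\alpha|\leq K$, the size of the input pair,
and the size of each pair of terms from $\cW_K^2(\Var)$. For $x\geq s_*$ we
write $\poly(x)$ for a bound $x^c$ in which $c$ depends only on $m$.

For $\kappa\leq\omega$ we put $s_m(\kappa)=s_*$, and for $r=m,\dots,1$ we
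define
\[
s_{r-1}(\kappa)=s_r(\kappa)+mg\cdot c_r(\kappa).
\]
Here $c_r(\kappa)$ is the greatest cost of a pair that has at most $r$
variables, size at most $s_r(\kappa)$, and equivalence level less than
$\kappa$; it is $0$ if there is no such pair. These numbers are finite and
nondecreasing in $\kappa$, and they attain their values at $\omega$ already
for some finite $\kappa$.

The next lemma eliminates the variables of a high pair one by one.

\begin{lemma}\label{lem:chain}
Let $r\in\{0,1\}$ and $s=s_r(\kappa)$. Let a base $U$ and a substitution
$\sigma$ satisfy
\begin{equation}\tag{$*$}
\text{if $X\in\cW_K(U)$ is not closed, then $X\sigma$ is not bisimilar to any
term in $\cC_s$.}
\end{equation}
Let $(G\rho,G'\rho)$ be a high pair in $\approx^\sigma_{j+ms}$. Then there is
a system $\eta$, with values in $\cW_s^{m+2}(\Var\cup\cC_s)$, such that
$\rho\approx^\sigma_j\eta\rho$ and the pair $P=(G\eta^\omega,G'\eta^\omega)$
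has the following properties: its size is at most $s$, it has the solution
$\rho\sigma$, and either $\el(P)\geq\kappa$ or $P$ has at most $r$ variables.
\end{lemma}

\begin{proof}
We start with the identity and extend $\eta$ by one variable at a time. Let
$\cN$ be the set of subterms of $G$, of $G'$, and of the terms $x\eta$ with
$x$ in the domain. When the domain has $a$ elements, we maintain
\[
|\cN|\leq s_{m-a}(\kappa),\qquad
\cN\subseteq\cW_s^{a+2}(\Var\cup\cC_s),\qquad
\rho\approx_{j+(m-a)s}\eta\rho .
\]
The current pair $P$ then has at most $m-a$ variables and size at most
$s_{m-a}(\kappa)$. By Lemma~\ref{lem:basic}(2,3), its instance $P\rho$ is in
$\approx_{j+(m-a)s}$. In particular, $\rho\sigma$ is a solution of $P$.

Suppose that $\el(P)<\kappa$ and that $P$ has more than $r$ variables. Then
$m-a>r$, and $c=\cost(P)\leq c_{m-a}(\kappa)$ satisfies $mgc\leq s$. We apply
the definition of cost to the solution $\rho\sigma$.

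In case (b), $x\rho\sigma\sim C$ for a variable $x$ of $P$ and some
$C\in\cC_c$. By $(*)$, the term $x\rho$ is closed, so $x\rho\sim C$. We
redefine $x\eta$ to be $C$.

In case (a), Lemma~\ref{lem:basic}(4) gives a variable $x$ of $P$ and a term
$H'\neq x$ with $x\rho\approx_{j+(m-a-1)s}H'\rho$. The term $H'$ is reached
from a side of $P$ in fewer than $c$ steps. Hence $H'=H\eta^\omega$ for some
$H\in\cW_{gc}(\cN)$, and Lemma~\ref{lem:basic}(2,3) yields
$x\rho\approx_{j+(m-a-1)s}H\rho$. We redefine $x\eta$ to be $H$. The result is
again a system, because $H\eta^\omega\neq x$ held for the old $\eta$.

In both cases $\cN$ gains at most $mgc$ elements, and the invariants are
preserved. The process stops with $a\leq m-r$.
\end{proof}

\textbf{Bounding the cost.}
We now bound the cost of a pair in terms of $s_1(\kappa)$. The definition of
this number involves only $c_2(\kappa),\dots,c_m(\kappa)$.

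\begin{lemma}\label{lem:alt}
Let $\sigma$ be a solution of a pair $P_0$ with $\el(P_0)=\kappa<\omega$, and
let $s=s_1(\kappa)$. Then at least one of the following holds, where
$B=\poly(\size(P_0)+s)$.
\begin{enumerate}
\item[(i)] $P_0$ is not in $\approx^\sigma_B$.
\item[(ii)] There is a non-closed term $X$ of size at most $B$, with variables
among those of $P_0$, such that $X\sigma$ is bisimilar to a term in $\cC_s$,
or solves a one-variable pair of size at most $s$ and of equivalence level
less than $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the base $U$ consist of $\cC_h$ and the subterms of $P_0$. Put
$\Delta=ms+(m+2)s\ell$. We choose $B$ to be at least $(|\cP(U)|+1)\Delta$, and
at least the size of each term in $\cW_K(U)$. Assume that (i) and (ii) both
fail. Then $(*)$ holds.

By the pigeonhole principle there is $j\leq B-\Delta$ such that $\approx_j$
and $\approx_{j+\Delta}$ have the same intersection $\cR$ with $\cP(U)$. The
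low pair $P_0$ belongs to $\cR$. We show by induction that
$\cR\subseteq{\sim_k}$ for all $k\leq\kappa$. The case $k=0$ is trivial.

Let $\cR\subseteq{\sim_k}$. If $X\in\cW_K(U)$, $C\in\cC_s$, and $X\approx_jC$,
then $X$ is closed by $(*)$, and so $X\sim C$. Lemma~\ref{lem:descent} thus
gives
\begin{equation}\label{eq:down}
T\in\cW_{d+g}(U),\quad R\in\cW_s^{m+2}(U\cup\cC_s),\quad
T\approx_{j+\Delta-ms}R\quad\Longrightarrow\quad T\sim_kR.
\end{equation}
A low pair in $\cR$ agrees in $\approx_{j+\Delta-1}$, and \eqref{eq:down}
applies to its matched successors. Hence all low pairs in $\cR$ are in
$\sim_{k+1}$.

Now let $k<\kappa$, and let $(G\rho,G'\rho)\in\cR$ be high.
Lemma~\ref{lem:chain} with $r=1$ gives $\eta$ and $P$ with
$\rho\approx_{j+\Delta-ms}\eta\rho$. By \eqref{eq:down} we have
$\rho\sim_k\eta\rho$, and hence $\rho\sim_k\eta^\omega\rho$. Since $G$ and
$G'$ are not variables,
\[
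G\rho\sim_{k+1}G\eta^\omega\rho\qquad\text{and}\qquad
G'\rho\sim_{k+1}G'\eta^\omega\rho .
\]
It remains to see that $P\rho$ is in $\sim_{k+1}$. This is clear if
$\el(P)\geq\kappa$. Otherwise $P$, having a solution, has exactly one variable
$x$, and $x\rho\sigma$ solves $P$. As (ii) fails, $x\rho$ is closed. Then
$P\rho=P\rho\sigma$ is a bisimilar pair. This completes the induction.

We have $\cR\subseteq{\sim_\kappa}$, and so the low pair $P_0$ is in
$\sim_{\kappa+1}$. This contradicts $\el(P_0)=\kappa$.
\end{proof}

\begin{lemma}\label{lem:cost}
If $\el(P)\leq\kappa<\omega$, then
$\cost(P)\leq\poly(\size(P)+s_1(\kappa))$.
\end{lemma}

\begin{proof}
Let $s=s_1(\kappa)$. We first prove the following claim: if $Y$ solves a
one-variable pair of size at most $s$ and of level at most $\kappa$, then $Y$
is bisimilar to a closed term of size $\poly(s)$. We write $X[Y]$ for the
result of substituting $Y$ for the only variable of $X$.

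We apply Lemma~\ref{lem:alt} to the pair. In case (i),
Lemma~\ref{lem:basic}(4) gives $Y\sim H[Y]$ for a non-variable term $H$ of
size $\poly(s)$ with at most one variable. By Lemma~\ref{lem:basic}(3), $Y$ is
then bisimilar to a closed term of size $\poly(s)$. In case (ii), some $X[Y]$
is bisimilar to a term in $\cC_s$, or solves another such pair with a smaller
level. In the last case we repeat the argument for $X[Y]$. The levels
decrease, so we end with
\[
C\sim X_t[\cdots X_1[Y]\cdots],
\]
where $C$ is closed, each $X_i$ has exactly one variable, and all these terms
have size at most $s'=\poly(s)$. We can omit those $X_i$ that are variables,
and view each remaining $X_i$ as the layer of size $s'$ that maps all
variables to $X_i$.

The number $t$ may be very large, but this does not matter. We descend from
the right-hand side to $Y$, one layer at a time, and answer from $C$. The
answers are stack terms over $\cC_{\max(s',h(s'))}$, starting at height $0$.
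Whenever the height after a layer is at least $h(s')$, Lemma~\ref{lem:rise}
(with ${\approx_k}={\sim}$) allows us to replace the answer by a term in
$\cC_{h(s')}$, and to start again at height $0$. In the end $Y$ is bisimilar
to a closed stack term of height less than $h(s')$. Its size is $\poly(s)$,
which proves the claim.

Now let $\sigma$ be a solution of $P$, and apply Lemma~\ref{lem:alt} to $P$.
Case (i) is condition (a). In case (ii), the claim shows that $X\sigma\sim C$
for a closed term $C$ of size $\poly(s)$. Let $x$ be a variable of $X$. Then
$x\sigma$ is reachable from $X\sigma$ within $dB$ steps, and the answer from
$C$ is a closed term of size at most $\size(C)+mgdB$. This gives
condition (b).
\end{proof}

\begin{lemma}\label{lem:rank}
The number $s_0(\omega)$ is bounded by an elementary function of $s_*$ if
$m\leq2$, and by $f_m(e(s_*))$ for an elementary function $e$ if $m\geq3$.
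\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cost}, $s_0(\omega)\leq\poly(s_1(\omega))$, so it suffices
to bound $s_1(\omega)$. The same lemma gives
$c_r(\kappa+1)\leq\poly(s_r(\kappa+1)+s_1(\kappa))$. By downward induction on
$r$ we obtain $s_1(\kappa+1)\leq\psi(s_1(\kappa))$ for a fixed polynomial
$\psi$.

Let the \emph{type} of $\kappa<\omega$ be the greatest $r\in\{2,\dots,m\}$
such that some pair with at most $r$ variables and of size at most
$s_r(\kappa)$ has level exactly $\kappa$. If there is no such $r$, let the
type be $1$. If $\kappa$ has type $r$, then downward induction on $i$ shows
that $s_i(\kappa+1)=s_i(\kappa)$ for all $i\geq r$.

Consider an interval $[\kappa,\kappa')$ in which all types are at most $r$,
and let $x=s_1(\kappa)$. If $r=1$, then $s_1(\kappa')=x$. If $r\geq2$, then
$s_r$ is constant on the interval and at most $x$. Distinct numbers of type
$r$ are levels of distinct pairs of size at most $x$, so there are at most
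$\chi(x)=2^{\poly(x)}$ of them. They split the interval into parts in which
all types are less than $r$. Therefore $s_1(\kappa')\leq\varphi_r(x)$, where
\[
\varphi_1(x)=x,\qquad
\varphi_r(x)=(\varphi_{r-1}\circ\psi)^{\chi(x)}\bigl(\varphi_{r-1}(x)\bigr).
\]
The function $\varphi_2$ iterates a polynomial exponentially many times. It is
thus elementary, and bounded by a fixed iterate of $f_2$. Let $r\geq3$, and
let $\varphi_{r-1}\circ\psi$ be bounded by $f_{r-1}^c$. Then
$\varphi_r(x)\leq f_r(x+c\chi(x)+c)$, which in turn is bounded by a fixed
iterate of $f_r$. Since $s_1(0)=s_*$, we get
$s_1(\omega)\leq\varphi_m(s_*)$. Finally, a polynomial applied to $f_m(y)$,
for $m\geq3$, is absorbed by adding a constant to $y$.
\end{proof}

\textbf{The algorithm.}
We compute a number $S\geq s_0(\omega)$ from the bound in
Lemma~\ref{lem:rank}, and we take the base $U$ of all terms of size at most
$S$. The input pair is a low pair. For $\cR\subseteq\cP(U)$, let $\Cl(\cR)$ be
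the set of pairs that follow from $\cR$ by derivations within
$\cW_S^{m+2}(U)$. We call a pair \emph{direct} if it agrees in $\Cl(\cR)$.

The set $\cR$ is a \emph{certificate} if each of its pairs is direct, or is a
high pair $(G\rho,G'\rho)$ for which there is a system $\eta$, with values in
$\cW_S^{m+2}(\Var\cup\cC_S)$, such that
\[
(x\rho,x\eta\rho)\in\Cl(\cR)\text{ for all }x,
\qquad\text{and}\qquad(G\eta^\omega,G'\eta^\omega)\text{ is direct.}
\]

\begin{lemma}
The input pair is bisimilar iff it belongs to some certificate.
\end{lemma}

\begin{proof}
Let $\cR$ be a certificate with $\cR\subseteq{\sim_k}$. Then
$\Cl(\cR)\subseteq{\sim_k}$, and all direct pairs are in $\sim_{k+1}$. For the
remaining pairs of $\cR$, Lemma~\ref{lem:basic} gives
$\rho\sim_k\eta^\omega\rho$, and then
\[
G\rho\sim_{k+1}G\eta^\omega\rho\sim_{k+1}G'\eta^\omega\rho\sim_{k+1}G'\rho .
\]
By induction, $\cR\subseteq{\sim}$.

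Conversely, let $\cR$ be the set of all bisimilar pairs in $\cP(U)$. We take
the identity for $\sigma$, so that all $\approx_j$ equal $\sim$ and $(*)$
holds. By Lemma~\ref{lem:descent} with $\cC=\emptyset$, all bisimilar pairs in
$\cW_{d+g}(U)\times\cW_S^{m+2}(U)$ belong to $\Cl(\cR)$. Hence the low pairs
in $\cR$ are direct.

For a high pair in $\cR$ we apply Lemma~\ref{lem:chain} with $r=0$ and
$\kappa=\omega$. The pairs $(x\rho,x\eta\rho)$ are bisimilar, so they belong
to $\Cl(\cR)$. The pair $P$ has level $\omega$, or it is closed and has a
solution; in both cases it is bisimilar. Its size is at most $S$, so it is a
low pair in $\cR$, and thus direct. Hence $\cR$ is a certificate.
\end{proof}

All subsets of $\cP(U)$ can be checked in time elementary in $S$. For $m\leq2$
this time is elementary in the size of the input. For $m\geq3$ we have
$f_2^c(f_m(y))\leq f_m(y+c)$, and so the problem is in $\bF_m$. This finishes
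the proof of Theorem~\ref{th:main}.

\subsection*{Additional remarks}

The construction for the lower bound is uniform in $m$, and it takes time
exponential in $m$. Choosing $m=n$ therefore recovers the Ackermann-hardness
results of~\cite{Jan13,ZYLX20}, under elementary reductions.

The upper-bound proof depends on the absence of $\varepsilon$-transitions. In
Lemma~\ref{lem:rise} no layer may map a variable to a variable, while a
general grammar can keep one argument unchanged during the construction of
another. Lemma~\ref{lem:descent} also uses that short paths from a high stack
term stay above one $m$-tuple. For arbitrary first-order grammars of arity
$m\geq3$ we thus have only $\bF_m$-hardness, together with the Ackermannian
upper bound of~\cite{JS19}, and we leave their exact complexity open. For PDA
with one or two states, the exact position within the elementary hierarchy
also remains open.

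\begin{thebibliography}{99}\small

\bibitem{BGKM13}
M.~Benedikt, S.~G\"oller, S.~Kiefer, and A.~S. Murawski.
Bisimilarity of pushdown automata is nonelementary.
In \emph{Proc.\ LICS 2013}, pages 488--498.

\bibitem{BCS95}
O.~Burkart, D.~Caucal, and B.~Steffen.
An elementary bisimulation decision procedure for arbitrary context-free
processes. In \emph{Proc.\ MFCS 1995}.

\bibitem{Cau90}
D.~Caucal. Graphes canoniques de graphes alg\'ebriques.
\emph{RAIRO Inform.\ Th\'eor.\ Appl.}, 24(4), 1990.

\bibitem{Jan13}
P.~Jan\v{c}ar. Bisimulation equivalence of first-order grammars is
Ackermann-hard. arXiv:1312.3910, 2013.

\bibitem{Jan13b}
P.~Jan\v{c}ar. Bisimilarity on basic process algebra is in 2-ExpTime (an
explicit proof). \emph{Log.\ Methods Comput.\ Sci.}, 9(1:10), 2013.

\bibitem{Jan21}
P.~Jan\v{c}ar. Equivalence of pushdown automata via first-order grammars.
\emph{J.\ Comput.\ Syst.\ Sci.}, 115, 2021. arXiv:1812.03518.

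\bibitem{JS19}
P.~Jan\v{c}ar and S.~Schmitz. Bisimulation equivalence of first-order grammars
is ACKERMANN-complete. In \emph{Proc.\ LICS 2019}. arXiv:1901.07170.

\bibitem{JS08}
P.~Jan\v{c}ar and J.~Srba. Undecidability of bisimilarity by Defender's
forcing. \emph{J.\ ACM}, 55(1), 2008.

\bibitem{Kie13}
S.~Kiefer. BPA bisimilarity is EXPTIME-hard.
\emph{Inf.\ Process.\ Lett.}, 113(4), 2013.

\bibitem{Sch16}
S.~Schmitz. Complexity hierarchies beyond elementary.
\emph{ACM Trans.\ Comput.\ Theory}, 8(1), 2016.

\bibitem{Sch10}
Ph.~Schnoebelen. Revisiting Ackermann-hardness for lossy counter machines and
reset Petri nets. In \emph{Proc.\ MFCS 2010}.

\bibitem{Sen05}
G.~S\'enizergues. The bisimulation problem for equational graphs of finite
out-degree. \emph{SIAM J.\ Comput.}, 34(5), 2005.

\bibitem{Sti98}
C.~Stirling. Decidability of bisimulation equivalence for normed pushdown
processes. \emph{Theor.\ Comput.\ Sci.}, 195(2), 1998.

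\bibitem{Zha22}
W.~Zhang. The parametric complexity of bisimulation equivalence of normed
pushdown automata. \emph{Front.\ Comput.\ Sci.}, 16, 2022.
doi:10.1007/s11704-021-0340-x.

\bibitem{ZYLX20}
W.~Zhang, Q.~Yin, H.~Long, and X.~Xu. Bisimulation equivalence of pushdown
automata is Ackermann-complete. In \emph{Proc.\ ICALP 2020}, LIPIcs 168, pages
141:1--141:14.

\end{thebibliography}

\end{document}
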